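\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsb}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\operatorname{Gamma}}
\newcommand{\trap}{\mathrm{trap}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eqd}{\overset{(d)}{=}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[An elementary proof of the Barraquand--Wang identity]{An elementary proof of the Barraquand--Wang identity for log-gamma polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

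\begin{document}

\begin{abstract}
Barraquand and Wang showed that the point-to-line partition function of the log-gamma polymer in a trapezoid has the law of a point-to-point partition function in a rectangle. We give a short proof, valid for all admissible parameters, which uses neither the geometric RSK correspondence nor Whittaker functions. We match the integer moments by induction on their order, using one local transformation of three independent random variables. Shifting the parameters then reduces the equality of laws to the moment problem for bounded random variables. The proof gives a joint identity for $n$ partition functions, where $n$ is the number of rows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}
Directed polymers in a half-space are usually harder to analyze than polymers in the full space. For the log-gamma polymer, Barraquand and Wang \cite{BW23} found an exact link between the two geometries: a half-space point-to-line partition function is distributed as a full-space point-to-point one. A zero temperature version goes back to Baik and Rains \cite{BR01}. The identity was used in \cite{BW23} to establish a depinning transition. It has since served as an input for the KPZ exponents of the half-space log-gamma polymer \cite{BCD23} and for the construction of the half-space directed landscape \cite{DZ26}.

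\medskip

The proof in \cite{BW23}, which is the only one we are aware of, computes both Laplace transforms. It relies on the geometric RSK correspondence for symmetric polygonal arrays \cite{OSZ14,NZ17,BZ19}, on two Whittaker transforms (one of them that of an $\mathfrak{so}_{2n+1}$-Whittaker function), on the Plancherel theorem for $\mathfrak{gl}_n$-Whittaker functions, and on the contour integral formula of \cite{COSZ14}. The necessary $L^2$ estimate is obtained for wide trapezoids, and a limiting argument covers the remaining ones.

\medskip

The proof given here computes neither law. Apart from the Cayley--Hamilton theorem and the fact that a bounded random vector is determined by its moments, it needs only two textbook properties of the gamma distribution, recalled in Section \ref{sec:gamma}.

\subsection{The log-gamma polymer}
For $\theta>0$, let $\Ga(\theta)$ be the law with density $x^{\theta-1}e^{-x}/\Gamma(\theta)$ on $\R_{>0}$. We write $W\sim\Ga^{-1}(\theta)$ when $1/W\sim\Ga(\theta)$. In the log-gamma polymer \cite{Sep12}, the sites $(i,j)$ of a finite subset of $\mathbb Z^2$ carry independent weights $W_{i,j}\sim\Ga^{-1}(\theta_{i,j})$. We call $i$ the row, $j$ the column and $\theta_{i,j}$ the parameter of the site. Paths stay in the domain and take steps $(i,j)\to(i+1,j)$ or $(i,j)\to(i,j+1)$. The weight of a path is the product of the weights of its sites, endpoints included.

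\begin{definition}\label{def:BW}
Let $n\geq1$ and $m\geq0$. Let $\alpha_\circ,\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m$ be real numbers such that all the sums $\alpha_i+\alpha_\circ$, $\alpha_i+\alpha_j$ (including $i=j$) and $\alpha_i+\beta_l$ are positive.
\begin{enumerate}
\item[(i)] On the rectangle $\{1\leq i\leq n,\ 1\leq j\leq n+m+1\}$, take
\[
\theta_{i,j}=\alpha_i+\widehat\alpha_j,\qquad
\widehat{\bsb\alpha}=(\alpha_\circ,\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m).
\]
Let $Z(n,n+m+1)$ be the total weight of the paths from $(1,1)$ to $(n,n+m+1)$.
\item[(ii)] On the trapezoid $\{1\leq i\leq n,\ i\leq j\leq 2n+m+1-i\}$, take $\theta_{i,i}=\alpha_i+\alpha_\circ$ and, for $i<j$,
\[
\theta_{i,j}=\alpha_i+\kappa_j,\qquad
\bsb\kappa=(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m,\alpha_n,\dots,\alpha_1).
\]
Let $Z^{\trap}(n;m)$ be the total weight of the paths from $(1,1)$ to the line $i+j=2n+m+1$.
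\end{enumerate}
\end{definition}

\subsection{An identity in distribution}
The following is the main result of \cite{BW23}.

\begin{theorem}[Barraquand--Wang]\label{main}
In the setting of Definition \ref{def:BW},
\[
Z^{\trap}(n;m)\eqd Z(n,n+m+1).
\]
\end{theorem}

We strengthen the statement in two ways so that it can be proved by induction. We follow $n$ partition functions at once, and we no longer require $\alpha_n$ to be a column parameter of the rectangle. The integer $n$ is fixed from now on.

\begin{definition}\label{def:general}
A \emph{parameter set} $\p=(\alpha_\circ,\bsb\alpha,\bsb\gamma,\widehat{\bsb\alpha})$ consists of $\alpha_\circ\in\R$, $\bsb\alpha\in\R^n$, $\bsb\gamma\in\R^M$ for some $M\geq0$, and an arbitrary rearrangement $\widehat{\bsb\alpha}$ of $(\alpha_\circ,\alpha_1,\dots,\alpha_{n-1},\gamma_1,\dots,\gamma_M)$. We denote by $\mu(\p)$ the smallest of the sums $\alpha_i+\alpha_\circ$, $\alpha_i+\alpha_j$, $\alpha_i+\gamma_l$, where $1\leq i,j\leq n$ and $1\leq l\leq M$, and we require $\mu(\p)>0$. Put $N=n+M$ and $L=2n+M-1$.
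\begin{enumerate}
\item[(i)] On the rectangle $\{1\leq i\leq n,\ 1\leq j\leq N\}$, take $\theta_{i,j}=\alpha_i+\widehat\alpha_j$. For $1\leq h\leq n$, let $Z_h$ be the total weight of the paths from $(h,1)$ to $(n,N)$.
\item[(ii)] On the trapezoid $\{1\leq i\leq n,\ i\leq j\leq L+1-i\}$, take $\theta_{i,i}=\alpha_i+\alpha_\circ$ and, for $i<j$,
\[
\theta_{i,j}=\alpha_i+\kappa_j,\qquad
\bsb\kappa=(\alpha_1,\dots,\alpha_n,\gamma_1,\dots,\gamma_M,\alpha_{n-1},\dots,\alpha_1).
\]
For $1\leq h\leq n$, let $Z^{\trap}_h$ be the total weight of those paths from $(1,h)$ to the line $i+j=L+1$ \emph{which visit the diagonal} $\Delta=\{(1,1),\dots,(n,n)\}$.
\end{enumerate}
We write $\bsb Z(\p)$ and $\bsb Z^{\trap}(\p)$ for the two resulting random column vectors in $\R^n$.
\end{definition}

\begin{theorem}\label{vector}
For every parameter set $\p$, we have $\bsb Z^{\trap}(\p)\eqd\bsb Z(\p)$.
\end{theorem}

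Every path from $(1,1)$ visits $\Delta$. Hence Theorem \ref{main} is the first coordinate of Theorem \ref{vector}, with $\bsb\gamma=(\beta_1,\dots,\beta_m,\alpha_n)$ and $\widehat{\bsb\alpha}$ as in Definition \ref{def:BW}.

\medskip

The proof starts from the last coordinate. In both models it is the weight of a single path, and biasing the law by this weight just lowers $\alpha_n$ by one. So a mixed moment that contains the last coordinate reduces to a moment of lower order. Next, when $\gamma_M=\alpha_n$, the two vectors react in the same way to an exchange of $\alpha_i$ and $\alpha_{i+1}$, and this carries the equality of moments from coordinate $i+1$ to coordinate $i$. For given parameters only finitely many moments are finite. We know them for all parameters, however, and this turns out to determine the law.

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
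\item The local transformation \eqref{eq:move} is the one behind the Burke property in \cite{Sep12}. See also \cite{Chh15} for its interpretation as a braid move.
\item Repeating it along two rows is the usual Yang--Baxter argument \cite{Bax82}. For the rectangle, Proposition \ref{prop:exchange} is a log-gamma analogue of Petrov's swap operator for the beta polymer \cite{Pet21}; see also \cite{PS22}. Closely related invariances under permutations of parameters appear in \cite{BEMSS25,EKL25} in the full space, and in \cite{BC23,DZ26} in the half-space.
\item The constraint of visiting $\Delta$ was suggested by the polygonal chains of Johnson and Liu \cite{JL23}. They construct a birational map between weights on a rectangle and on a trapezoid which preserves the total weight of paths. We do not use that map. Paths crossing the diagonal of a symmetric environment are also studied in \cite{He22,Lou26}.
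\item For the KPZ equation, the counterpart of Theorem \ref{main} was predicted in \cite{BLD21} by matching moments. As noted in \cite{BW23}, those moments do not determine the law. Section \ref{sec:proof} shows how to overcome this obstacle on the lattice.
\end{itemize}
\end{remark}

\subsection{Outline}
Section \ref{sec:exchange} establishes the exchange relation. We use it in Section \ref{sec:moments} to match moments, and we pass from moments to laws in Section \ref{sec:proof}.

\section{Local moves and the exchange relation}\label{sec:exchange}

\subsection{Gamma random variables}\label{sec:gamma}
We use the following two classical facts.
\begin{enumerate}
\item[(G1)] If $G_1,\dots,G_r$ are independent and $G_l\sim\Ga(\theta_l)$, then $S=G_1+\dots+G_r$ has law $\Ga(\theta_1+\dots+\theta_r)$ and is independent of $(G_1/S,\dots,G_r/S)$.
\item[(G2)] If $W\sim\Ga^{-1}(\theta)$ and $r<\theta$ is real, then $\E[W^r]=\Gamma(\theta-r)/\Gamma(\theta)$. Under the probability measure with density $W^r/\E[W^r]$, the law of $W$ is $\Ga^{-1}(\theta-r)$.
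\end{enumerate}
Given $a,b,t>0$, define
\begin{equation}\label{eq:move}
a'=\frac{a}{1+ta},\qquad b'=(1+ta)\,b,\qquad t'=\frac{ta}{(1+ta)\,b}.
\end{equation}
These numbers satisfy
\begin{equation}\label{eq:four}
a=a'+a'b't',\qquad ab=a'b',\qquad ta=b't',\qquad b+tab=b'.
\end{equation}

\begin{lemma}\label{lem:burke}
Let $a\sim\Ga^{-1}(\theta)$, $b\sim\Ga^{-1}(\theta+\delta)$ and $t\sim\Ga(\delta)$ be independent, with $\theta,\delta>0$. Then $(a',b',t')\eqd(b,a,t)$.
\end{lemma}

\begin{proof}
With $\rho=1/(1+ta)$, we have
\[
(1/a,\,t)=\frac1{a'}\,(\rho,1-\rho),\qquad (1/b',\,t')=\frac1b\,(\rho,1-\rho).
\]
By (G1), the variables $\rho,a',b$ are independent and $a'\eqd b$. Interchanging $a'$ and $b$ therefore preserves their joint law, and it turns $(b,a,t)$ into $(a',b',t')$.
\end{proof}

\subsection{Local moves}
Consider a finite acyclic directed graph with weighted vertices. Its edges are \emph{ordinary}, of weight $1$, except for one edge of weight $t$ which we call the \emph{shortcut}. The weight of a path is the product of the weights of its vertices and edges.

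\begin{definition}\label{def:moves}
Let $A,B$ be vertices with weights $a,b$. A \emph{move at $(A,B)$} changes these weights to $a',b'$ and replaces the shortcut by a new one of weight $t'$. It may be applied in four situations, shown in Figure \ref{fig:moves}.
\begin{enumerate}
\item[(a)] The ordinary edges leaving $A$ or entering $B$ are exactly $A\to B$, $A\to Y$ and $X\to B$. The shortcut $X\to A$ is replaced by $B\to Y$.
\item[(b)] The ordinary edges leaving $A$, entering $B$, or incident to a third vertex $P$ are exactly $A\to P$, $X\to P$, $P\to B$ and $P\to Y$. The shortcut $X\to A$ is replaced by $B\to Y$.
\item[(c)] The ordinary edges leaving $A$ or $B$ are exactly $A\to Y$ and $B\to Y$. The shortcut $B\to A$ is replaced by $A\to B$.
\item[(d)] The situation is that of (a) with all edges reversed, including the old and new shortcuts.
\end{enumerate}
We assume that the new graph is acyclic too. Put $K=\{A,B,P\}$ in case (b), and $K=\{A,B\}$ otherwise.
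\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35, every node/.style={inner sep=2pt},
  ord/.style={->,thick}, old/.style={->,thick,dashed,red}, new/.style={->,thick,dotted,blue}]
\begin{scope}
\node (A) at (1,0) {$A$}; \node (B) at (1,1) {$B$};
\node (X) at (0,1) {$X$}; \node (Y) at (2,0) {$Y$};
\draw[ord] (X)--(B); \draw[ord] (A)--(B); \draw[ord] (A)--(Y);
\draw[old] (X)--node[below left]{$t$}(A);
\draw[new] (B)--node[above right]{$t'$}(Y);
\node at (1,-1.5) {(a)};
\end{scope}
\begin{scope}[xshift=3.1cm]
\node (A) at (0,0) {$A$}; \node (P) at (1,0) {$P$}; \node (B) at (1,1) {$B$};
\node (X) at (1,-1) {$X$}; \node (Y) at (2,0) {$Y$};
\draw[ord] (A)--(P); \draw[ord] (X)--(P); \draw[ord] (P)--(B); \draw[ord] (P)--(Y);
\draw[old] (X)--node[below left]{$t$}(A);
\draw[new] (B)--node[above right]{$t'$}(Y);
\node at (1,-1.5) {(b)};
\end{scope}
\begin{scope}[xshift=6.2cm]
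\node (B) at (0,1) {$B$}; \node (A) at (1.4,-0.4) {$A$}; \node (Y) at (1.4,1) {$Y$};
\draw[ord] (A)--(Y); \draw[ord] (B)--(Y);
\draw[old] (B) to[bend right=15] node[below left]{$t$} (A);
\draw[new] (A) to[bend right=15] node[above right]{$t'$} (B);
\node at (0.7,-1.5) {(c)};
\end{scope}
\begin{scope}[xshift=8.9cm]
\node (B) at (0,0) {$B$}; \node (A) at (1,0) {$A$};
\node (X) at (0,1) {$X$}; \node (Y) at (1,-1) {$Y$};
\draw[ord] (B)--(X); \draw[ord] (B)--(A); \draw[ord] (Y)--(A);
\draw[old] (A)--node[above right]{$t$}(X);
\draw[new] (Y)--node[below left]{$t'$}(B);
\node at (0.5,-1.5) {(d)};
\end{scope}
\end{tikzpicture}
\caption{The four situations of Definition \ref{def:moves}. The dashed shortcut is present before the move and the dotted one after it.}
\label{fig:moves}
\end{figure}

\begin{lemma}\label{lem:moves}
A move preserves the total weight of the paths between any two vertices outside $K$. The same is true for the paths required to visit a set of vertices $\Delta$, provided that $\Delta\cap K=\{A,B\}$ in case \textup{(b)} and $\Delta\cap K=\varnothing$ in the other cases.
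\end{lemma}

\begin{proof}
Cut each path at all its vertices outside $K$. Only the pieces passing through $K$ are affected by the move. It suffices to compare their total weights for given endpoints, leaving out the weights of these endpoints.

In case (a), a piece begins either with an ordinary edge into $A$ or with one of the edges drawn from $X$. It ends either with an ordinary edge out of $B$ or with one of the edges drawn to $Y$. The total weights are
\[
\begin{array}{l|cccc}
 & \text{into $A$, to $Y$} & \text{into $A$, out of $B$} & \text{from $X$, to $Y$} & \text{from $X$, out of $B$}\\ \hline
\text{before} & a & ab & ta & b+tab\\
\text{after} & a'+a'b't' & a'b' & b't' & b'
\end{array}
\]
and the two rows agree by \eqref{eq:four}. Reversing the paths gives case (d). In case (c), the pieces entering $K$ at $A$ give the first identity in \eqref{eq:four}, and those entering at $B$ give the last one. In these three cases, whether a path visits $\Delta$ depends only on its vertices outside $K$.

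In case (b), the piece $X\to P\to Y$ is unaffected. All other pieces through $K$ visit $A$ or $B$, hence $\Delta$, and their total weights are those of the table multiplied by the weight of $P$.
\end{proof}

\subsection{The exchange relation}
We call $\p$ \emph{balanced} if $M\geq1$ and $\gamma_M=\alpha_n$. In this case $\widehat{\bsb\alpha}$ is a rearrangement of $(\alpha_\circ,\alpha_1,\dots,\alpha_n,\gamma_1,\dots,\gamma_{M-1})$. For $\p$ balanced and $1\leq i<n$, define $s_i\p$ by exchanging $\alpha_i$ and $\alpha_{i+1}$ in $\bsb\alpha$ and setting $\gamma_M$ equal to the new $\alpha_n$. The numbers $\alpha_\circ,\gamma_1,\dots,\gamma_{M-1}$ and the sequence $\widehat{\bsb\alpha}$ are left as they are. Then $s_i\p$ is a balanced parameter set, $\mu(s_i\p)=\mu(\p)$ and $s_is_i\p=\p$. Let $\bsb e_1,\dots,\bsb e_n$ be the standard basis of $\R^n$.

\begin{proposition}\label{prop:exchange}
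Let $\p$ be balanced, with $\delta=\alpha_{i+1}-\alpha_i>0$. Let $\bsb F$ stand for either $\bsb Z$ or $\bsb Z^{\trap}$, and let $t\sim\Ga(\delta)$ be independent of the weights. Then
\begin{equation}\label{eq:exchange}
\bsb F(s_i\p)\eqd\bsb F(\p)+t\,F_i(\p)\,\bsb e_{i+1}.
\end{equation}
\end{proposition}

\begin{proof}
We realize the right-hand side by adding a shortcut to the lattice, and then move the shortcut until no path can use it. Before each move, the weights (including that of the shortcut) will be independent, and the parameter of $B$ will exceed that of $A$ by $\delta$. By Lemma \ref{lem:burke}, the move then interchanges these two parameters, preserves independence, and leaves a shortcut with law $\Ga(\delta)$.

The vertices added below have weight $1$ and only the edges specified. Lattice steps increase the sum of the coordinates and the shortcut always preserves it, so all the graphs are acyclic.

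\medskip
\emph{The rectangle.} For $1\leq h\leq n$, add vertices $(h,0)$ and $(h,N+1)$, with edges $(h,0)\to(h,1)$ and $(h,N)\to(h,N+1)$. Then $Z_h$ is the total weight of the paths from $(h,0)$ to $(n,N+1)$. Adding the shortcut $(i+1,0)\to(i,1)$ of weight $t$ turns the vector of these total weights into the right-hand side of \eqref{eq:exchange}.

Apply moves of type (a) at $A=(i,j)$, $B=(i+1,j)$ for $j=1,\dots,N$. By Lemma \ref{lem:moves}, the vector does not change. The final shortcut leads to the dead end $(i,N+1)$ and can be erased. The final parameters are those of $s_i\p$, which proves \eqref{eq:exchange}.

\medskip
\emph{The trapezoid.} For $1\leq j\leq L$, add a vertex $(0,j)$ and an edge $(0,j)\to(1,j)$. Add also a sink, with an edge into it from each site $(l,L+1-l)$, $1\leq l\leq n$. Then $Z_h^{\trap}$ is the total weight of the paths from $(0,h)$ to the sink which visit $\Delta$. Adding the shortcut $(0,i+1)\to(1,i)$ of weight $t$ again produces the right-hand side of \eqref{eq:exchange}.

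Put $J=L-i$. Since $\p$ is balanced, we have $J\geq n+1\geq i+2$, $\kappa_J=\alpha_{i+1}$ and $\kappa_{J+1}=\alpha_i$. Apply the following moves, in the order listed.
\[
\begin{array}{c|c|c|c|c}
\text{type} & A & B & \text{range} & \text{new shortcut}\\ \hline
\text{(a)} & (l,i) & (l,i+1) & l=1,\dots,i-1 & (l,i+1)\to(l+1,i)\\
\text{(b)} & (i,i) & (i+1,i+1) & & (i+1,i+1)\to(i,i+2)\\
\text{(a)} & (i,j) & (i+1,j) & j=i+2,\dots,J & (i+1,j)\to(i,j+1)\\
\text{(c)} & (i,J+1) & (i+1,J) & & (i,J+1)\to(i+1,J)\\
\text{(d)} & (l,J+1) & (l,J) & l=i,\dots,1 & (l-1,J+1)\to(l,J)
\end{array}
\]
Here $P=(i,i+1)$ in move (b), and $Y$ is the sink in move (c). Thus the shortcut climbs between columns $i$ and $i+1$, turns at the diagonal, runs between rows $i$ and $i+1$, turns at the line of endpoints, and descends between columns $J$ and $J+1$. The vertices $A,B$ lie in $\Delta$ for move (b) and outside $\Delta$ for all other moves, so the vector does not change, by Lemma \ref{lem:moves}. The final shortcut starts at $(0,J+1)$, which cannot be reached from $(0,1),\dots,(0,n)$, and can be erased.

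It remains to follow the parameters. Only the sites $(i,J)$, $(i+1,J)$, $(i,J+1)$ are modified more than once. With $\sigma=\alpha_i+\alpha_{i+1}$, their parameters evolve as
\[
(\sigma,\sigma+\delta,\sigma-\delta)
\xrightarrow{\text{(a)}}(\sigma+\delta,\sigma,\sigma-\delta)
\xrightarrow{\text{(c)}}(\sigma+\delta,\sigma-\delta,\sigma)
\xrightarrow{\text{(d)}}(\sigma,\sigma-\delta,\sigma+\delta).
\]
In every other move, $A$ and $B$ have parameters $\alpha_i+c$ and $\alpha_{i+1}+c$, where $c$ is one of $\alpha_\circ,\gamma_1,\dots,\gamma_{M-1}$ or an $\alpha_l$ with $l\neq i,i+1$. So the parameter of $B$ always exceeds that of $A$ by $\delta$, as announced. The moves cover every site in rows $i,i+1$ and in columns $i,i+1,J,J+1$, except for $P$, whose parameter $\sigma$ is symmetric in $\alpha_i,\alpha_{i+1}$. Hence the final parameters are those of $s_i\p$.
\end{proof}

\section{Moments of the partition functions}\label{sec:moments}

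For an integer $k\geq0$ and a parameter set with $\mu(\p)>2k$, consider the polynomial in $\bsb x\in\R^n$
\[
D_k(\bsb x;\p)=\E\big[\langle\bsb x,\bsb Z^{\trap}(\p)\rangle^k\big]-\E\big[\langle\bsb x,\bsb Z(\p)\rangle^k\big].
\]
When the powers are expanded, each weight appears with exponent at most $k$. By (G2), the coefficients of $D_k$ are finite and depend continuously on the parameters.

\begin{proposition}\label{prop:moments}
If $\mu(\p)>2k$, then $D_k(\,\cdot\,;\p)=0$. In other words, $\bsb Z^{\trap}(\p)$ and $\bsb Z(\p)$ have the same mixed moments of total order $k$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $M$ simultaneously. The case $k=0$ is trivial, so let $k\geq1$. Throughout the proof, $\p$ ranges over the parameter sets with $\mu(\p)>2k$.

\medskip
\emph{Step 1. The polynomial $D_k(\bsb x;\p)$ does not depend on $x_n$.}
In the rectangle, $Z_n$ is the product of the weights in row $n$. In the trapezoid, a path from $(1,n)$ that visits $\Delta$ must follow column $n$ up to $(n,n)$ and then row $n$ to its end. In both models, the last coordinate is thus a product of $N$ weights whose parameters are, in some order,
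\[
\alpha_n+\alpha_\circ,\qquad \alpha_n+\alpha_1,\dots,\alpha_n+\alpha_{n-1},\qquad \alpha_n+\gamma_1,\dots,\alpha_n+\gamma_M.
\]
Let $\p^-$ be obtained from $\p$ by lowering $\alpha_n$ by $1$, with everything else fixed, including $\bsb\gamma$ and $\widehat{\bsb\alpha}$. This lowers the parameters of these $N$ sites by $1$ and affects no other site. By (G2) with $r=1$,
\[
\frac{\partial}{\partial x_n}D_k(\bsb x;\p)=\frac{k}{\prod_{j=1}^N(\alpha_n+\widehat\alpha_j-1)}\;D_{k-1}(\bsb x;\p^-).
\]
Since $\mu(\p^-)\geq\mu(\p)-2>2(k-1)$, the right-hand side vanishes by the induction hypothesis.

\medskip
\emph{Step 2. If $\p$ is balanced, then $D_k(\,\cdot\,;\p)=0$.}
Let $1\leq i<n$, and suppose that $D_k(\bsb x;\p)$ does not depend on $x_{i+1}$ for any balanced $\p$. We show that the same is true of $x_i$. If $\delta=\alpha_{i+1}-\alpha_i>0$, then Proposition \ref{prop:exchange} gives
\begin{equation}\label{eq:Dexchange}
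D_k(\bsb x;s_i\p)=\E\big[D_k(\bsb x+t\,x_{i+1}\bsb e_i;\p)\big],\qquad t\sim\Ga(\delta).
\end{equation}
Compare the terms of degree one in $x_{i+1}$. There are none on the left, and on the right their sum is $\delta\,x_{i+1}\,\partial_{x_i}D_k(\bsb x;\p)$. Hence $D_k(\bsb x;\p)$ does not depend on $x_i$. Now \eqref{eq:Dexchange} reads $D_k(\bsb x;s_i\p)=D_k(\bsb x;\p)$, which settles the balanced parameter sets with $\alpha_{i+1}<\alpha_i$ as well. The case $\alpha_{i+1}=\alpha_i$ follows by continuity, on perturbing $\alpha_i$ and the corresponding entry of $\widehat{\bsb\alpha}$.

Starting from Step 1 and taking $i=n-1,\dots,1$, we find that $D_k(\,\cdot\,;\p)$ is constant. It vanishes at $\bsb x=0$, so it is zero.

\medskip
\emph{Step 3. The general case.}
For $r\geq0$, let $\p_r$ be obtained by appending $r$ copies of $\alpha_n$ to both $\bsb\gamma$ and $\widehat{\bsb\alpha}$. Then $\p_0=\p$, $\mu(\p_r)=\mu(\p)$, and $\p_r$ is balanced for $r\geq1$. In both domains, this inserts after column $N$ a block of $r$ columns of height $n$, each with parameters $\alpha_1+\alpha_n,\dots,\alpha_n+\alpha_n$.

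To a column with weights $w_1,\dots,w_n$, attach the upper triangular matrix with entries $w_iw_{i+1}\cdots w_j$, $i\leq j$. Let $T_1,\dots,T_r$ be the matrices of the inserted columns. Decomposing paths according to the rows in which they leave columns $N,\dots,N+r$, we get, for $\bsb F=\bsb Z$ or $\bsb Z^{\trap}$,
\[
\bsb F(\p_r)=H\,T_1\cdots T_r\,\bsb V.
\]
In the rectangle, $H_{h,j}$ is the total weight of the paths from $(h,1)$ to $(j,N)$, and $\bsb V=\bsb e_n$. In the trapezoid, $H_{h,j}$ is the total weight of the paths from $(1,h)$ to $(j,N)$ which visit $\Delta$ (note that $\Delta$ lies in the first $N$ columns). There $V_n=1$ and, for $j<n$, $V_j$ is the total weight of the paths from $(j,N+r+1)$ to the line of endpoints.

In each model the factors are independent, and the laws of $H$ and $\bsb V$ do not depend on $r$. Taking tensor powers,
\[
\E\big[\bsb F(\p_r)^{\otimes k}\big]=\E\big[H^{\otimes k}\big]\;\mathsf T^{\,r}\;\E\big[\bsb V^{\otimes k}\big],
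\qquad \mathsf T=\E\big[T_1^{\otimes k}\big].
\]
The matrix $\mathsf T$ is the same in both models. It is triangular with positive diagonal entries, hence invertible. By the Cayley--Hamilton theorem, the identity matrix is a finite linear combination $\sum_{r\geq1}c_r\mathsf T^{\,r}$. Therefore
\[
D_k(\bsb x;\p)=\sum_{r\geq1}c_r\,D_k(\bsb x;\p_r),
\]
and every term on the right vanishes by Step 2.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{vector}}\label{sec:proof}

We have seen that Theorem \ref{main} is a special case of Theorem \ref{vector}. To deduce the latter from Proposition \ref{prop:moments}, we express the partition functions in terms of bounded random variables.

\begin{proof}[Proof of Theorem \ref{vector}]
Fix a parameter set $\p$. The rectangle and the trapezoid both have $nN$ sites, and they carry the same list of parameters up to order. This list consists of all the $\alpha_i+\alpha_\circ$, all the $\alpha_i+\gamma_l$, the $\alpha_i+\alpha_j$ with $i<j\leq n$, and the $\alpha_i+\alpha_j$ with $i\leq j\leq n-1$. Consequently, the laws of
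\[
S=\sum_{i,j}W_{i,j}^{-1}\qquad\text{and}\qquad \Pi=\prod_{i,j}W_{i,j}^{-1}
\]
are the same in the two models. With $\bsb F=\bsb Z$ or $\bsb Z^{\trap}$, put
\[
Q_0=\Pi,\qquad Q_h=\Pi^2F_h(\p)\quad(1\leq h\leq n).
\]
Given integers $k_0,\dots,k_n\geq0$, let $k=k_1+\dots+k_n$ and $\ell=k_0+2k$. Let $\p^+$ be obtained by adding $\ell/2$ to every entry of $\p$, which adds $\ell$ to the parameter of every site. By (G2) with $r=-\ell$,
\begin{equation}\label{eq:shift}
\E\bigg[\prod_{h=0}^nQ_h^{k_h}\bigg]
=\E\bigg[\Pi^\ell\prod_{h=1}^nF_h(\p)^{k_h}\bigg]
=\E\big[\Pi^\ell\big]\;\E\bigg[\prod_{h=1}^nF_h(\p^+)^{k_h}\bigg].
\end{equation}
Since $\mu(\p^+)=\mu(\p)+\ell>2k$, Proposition \ref{prop:moments} shows that \eqref{eq:shift} has the same value in the two models.

In both models, every path contributing to $F_h$ has $L+1-h$ sites. So $Q_h$ is a homogeneous polynomial in the gamma variables $W_{i,j}^{-1}$, of degree $d_0=nN$ for $h=0$ and $d_h=2nN-(L+1-h)$ for $h\geq1$. Then $U_h=Q_h/S^{d_h}$ is a polynomial in the ratios $W_{i,j}^{-1}/S\in[0,1]$. The vector $\bsb U=(U_0,\dots,U_n)$ is therefore bounded, and by (G1) it is independent of $S$. It follows that
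\[
\E\bigg[\prod_{h=0}^nU_h^{k_h}\bigg]=\E\bigg[\prod_{h=0}^nQ_h^{k_h}\bigg]\bigg/\,\E\big[S^{k_0d_0+\dots+k_nd_n}\big]
\]
has the same value in the two models. A bounded random vector is determined in law by its mixed moments. Hence $\bsb U$, and by independence the pair $(\bsb U,S)$, has the same law in the two models. Finally,
\[
F_h(\p)=\frac{Q_h}{Q_0^2}=\frac{U_h}{U_0^2\,S^{L+1-h}}\qquad(1\leq h\leq n)
\]
is the same function of $(\bsb U,S)$ in both, so $\bsb Z^{\trap}(\p)\eqd\bsb Z(\p)$.
\end{proof}

\end{document}
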